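# Symmetric waves are traveling waves: short proofs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ehrnström, Holden and Raynaud proved that a wave which is symmetric about a moving axis at every instant must be a traveling wave. They showed this for a general class of evolution equations and for the water wave problem. We give a shorter proof of their general principle: by uniqueness, the solution is invariant under the space-time reflection through each point of its axis, and one differentiation finishes the argument. For water waves we give an elementary proof that needs no uniqueness theorem. Weak solutions of the Camassa–Holm equation are also covered.

## 1. The theorems

Throughout, $I=(0,T)$ with $0<T\le\infty$, and $\lambda\in C^1(I)$. A function $f$ is *symmetric* if
$$f(t,x)=f(t,2\lambda(t)-x)$$
for every $t\in I$ and almost every $x\in\mathbb R$. It is *antisymmetric* if this holds with a minus sign. For continuous functions these identities hold for every $x$. A *traveling wave* depends on $(t,x)$ only through $x-ct$, for some constant $c$. A vertical variable $y$, when present, is a parameter in these definitions.

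The main result of [1] consists of a general principle and its version for water waves.

**Theorem A** (general principle; [1, Theorem 2.2]). *Let $P$ be a polynomial and consider*
$$P(\partial_x)u_t=F(u,\partial_xu,\dots,\partial_x^nu).\tag{1}$$
*Suppose that, for $\varepsilon=1$ or for $\varepsilon=-1$,*
$$P(-\xi)=\varepsilon P(\xi),\qquad F(a_0,-a_1,a_2,-a_3,\dots)=-\varepsilon F(a_0,a_1,a_2,a_3,\dots).\tag{2}$$
*Suppose also that (1) has at most one classical solution for given initial data. Then every symmetric classical solution on $I\times\mathbb R$ is a traveling wave.*

Classical solutions are $C^1$ and possess the derivatives that occur in (1). Uniqueness has its usual meaning: two solutions with the same initial data agree for as long as both exist (see also Remark 1).

**Theorem B** (water waves; [1, Theorem 4.1]). *Let $\eta\in C^1(I\times\mathbb R)$ with $\eta>-d$. Let $u,v,p$ be $C^1$ in the fluid region $\{(t,x,y):t\in I,\ -d<y<\eta(t,x)\}$ and continuous up to the surface. Suppose that*
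$$u_t+uu_x+vu_y=-p_x,\qquad v_t+uv_x+vv_y=-p_y-g,\qquad u_x+v_y=0$$
*in the fluid, and that*
$$v=\eta_t+u\eta_x,\qquad p=p_0\qquad\text{on } y=\eta(t,x),$$
*where $g$ and $p_0$ are constants. If $u,p,\eta$ are symmetric and $v$ is antisymmetric, then $(u,v,p,\eta)$ is a traveling wave.*

The water wave problem also includes the condition $v=0$ on the bed $y=-d$, which we do not need.

For completeness we also prove the version for weak solutions.

**Theorem C** (Camassa–Holm; contains [1, Theorem 3.3]). *Let $k\in\mathbb R$, and let $u\in C(I,H^1(\mathbb R))$ satisfy*
$$(1-\partial_x^2)(u_t+uu_x)+\partial_x\big(2ku+u^2+\tfrac12u_x^2\big)=0\tag{3}$$
*in the sense of distributions. If $u$ is symmetric, then it is a traveling wave.*

Pairing (3) with a test function gives exactly the weak formulation in [1, Definition 3.1].

## 2. Earlier proofs, and what is new

Two methods of proof appear in the literature.

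*The comparison method* of Ehrnström, Holden and Raynaud [1] first derives the equation for the profile of a traveling wave. It then differentiates the symmetry relation, inserts the result into the evolution equation, and eliminates $u_t$. This shows that $u(t_0,\cdot)$ solves the profile equation. A traveling wave is built from this profile and identified with $u$ by uniqueness.

Bruell, Ehrnström, Geyer and Pei [2] extended this method to nonlocal equations, systems and higher dimensions. For weak solutions it is carried out with transformed test functions and mollification in time [1, 4, 5, 6]. For water waves its last step rests on the well-posedness theory of the free-surface Euler equations; see [1, Remark 4.2].

*The splitting method* of Pei [3], also used in [4, 5], is the simplest earlier argument that I know. It applies to equations solved for $u_t$. Symmetry splits such an equation into a transport equation, which fixes the shape, and a steady equation. Comparing the steady equation at two times fixes the speed.

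Splitting alone cannot prove Theorem A, because $P(\partial_x)$ may have a kernel. For example, $u=t$ is a symmetric solution of $u_{xt}=0$ and is not a traveling wave, so uniqueness has to be used as well. Nor does splitting alone prove Theorem B, since a change of speed might be balanced by a change of pressure.

In a different direction, Kogelbauer [7] and Stan [8] showed that for certain periodic flows it suffices to assume symmetry at the surface.

The contributions of this note are as follows.

1. **A different and shorter proof of Theorem A.** The equation is used only through uniqueness and its invariance under translations and $(t,x)\mapsto(-t,-x)$. The moving axis is never substituted into the equation. There is no profile equation, no splitting, no inversion of $P(\partial_x)$, and no traveling wave to construct.

2. **A self-contained proof of Theorem B.** After a splitting like Pei's, the pressure is handled by the Schwarz reflection principle. This replaces the well-posedness theory used in [1]. No decay, periodicity, condition on the vorticity, or Rayleigh–Taylor sign condition is needed.

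3. **A short proof of Theorem C,** without the well-posedness hypothesis of [1]. Here the method is Pei's. The only addition is the observation that it applies directly to weak solutions, viewed as curves in $L^2$.

The first step in the proof of Theorem A is a classical fact about reversible systems: an orbit that meets the fixed set of a reversing symmetry is invariant under that symmetry (see [9]). A purely spatial reflection is used similarly in [2, Principle (P2)], for equations of the other parity. The step that is new to this problem, as far as I know, is to vary the center of the space-time reflection and differentiate.

## 3. Proof of Theorem A

For $s\in I$, let $I_s=\{t\in I:2s-t\in I\}$.

**Reflect.** By (2), reversing both $t$ and $x$ multiplies each side of (1) by $-\varepsilon$. So for fixed $s$, the function $u(2s-t,\,2\lambda(s)-x)$ solves (1). By symmetry it equals $u$ at $t=s$. Uniqueness gives
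$$u(t,x)=u(2s-t,\,2\lambda(s)-x)\qquad\text{on } I_s\times\mathbb R,\tag{4}$$
first for $t\ge s$, and then for $t\le s$ by exchanging the two sides.

**Differentiate.** The condition $t\in I_s$ is open in $s$, so we may differentiate (4) with respect to $s$ at fixed $(t,x)$. The left side does not depend on $s$, so $u_t+\dot\lambda(s)u_x$ vanishes at $(2s-t,2\lambda(s)-x)$. This is an arbitrary point of $I_s\times\mathbb R$. Hence
$$u_t+\dot\lambda(s)\,u_x=0\qquad\text{on } I_s\times\mathbb R.\tag{5}$$
The coefficient $\dot\lambda(s)$ does not depend on $(t,x)$, so $u$ is a traveling wave on $I_s\times\mathbb R$.

If $T<\infty$, take $s=T/2$, for which $I_s=I$. If $T=\infty$, the intervals $I_s=(0,2s)$ exhaust $I$. Either $u_x\equiv0$ and $u$ is constant, or (5) at one point where $u_x\ne0$ shows that the speed is the same for all large $s$. ∎

## 4. Proof of Theorem B

Replace each unknown $f(t,x,y)$ by $f(t,x+\lambda(t),y)$, keeping its name, and put $c(t)=\dot\lambda(t)$. Now $u,p,\eta$ are even in $x$, $v$ is odd, and
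$$
\begin{aligned}
-u_t&=(u-c)u_x+vu_y+p_x,\\
-v_t&=(u-c)v_x+vv_y+p_y+g,\\
-\eta_t&=(u-c)\eta_x-v\qquad\text{on } y=\eta.
\end{aligned}\tag{6}
$$
In each line, one side is even in $x$ and the other is odd. So both sides of each line vanish. In particular $\eta$, the fluid domain, $u$ and $v$ are independent of $t$.

**Suppose that $c$ is constant.** The second line shows that $p_y$ is independent of $t$. So is $p$, since $p=p_0$ on the surface. The solution is thus stationary in a frame moving with constant speed, as required.

**Suppose that $c(t_1)\neq c(t_2)$ for some $t_1,t_2$.** Put
$$q(x,y)=\frac{p(t_1,x,y)-p(t_2,x,y)}{c(t_1)-c(t_2)}.$$
Subtracting (6) at the two times and using $u_x+v_y=0$, we get
$$q_x=u_x=-v_y,\qquad q_y=v_x,\qquad \eta_x=0.$$
The first two relations are the Cauchy–Riemann equations, so $v+iq$ is a holomorphic function of $x+iy$ in the fluid. The third says that the surface is a line $y=h$. On this line $q=0$ because $p=p_0$, and $v=0$ by the last line of (6).

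By Schwarz reflection, $v+iq$ extends holomorphically across the line. It vanishes on the line, so it vanishes identically. Hence $v=0$, $u_x=0$, and, by the second line of (6), $p=p_0+g(h-y)$. The solution is independent of both $t$ and $x$, so it is a traveling wave with any speed. ∎

## 5. Proof of Theorem C

Let $K(x)=\frac12e^{-|x|}$, so that $(1-\partial_x^2)K=\delta$, and put
$$N(f)=-ff'-K'*\big(2kf+f^2+\tfrac12(f')^2\big).$$
Since $H^1\subset L^\infty$ and $K'\in L^1\cap L^2$, Young's inequality shows that $N:H^1\to L^2$ is continuous. It commutes with translations and maps even functions to odd functions.

Equation (3) reads $(1-\partial_x^2)(u_t-N(u))=0$. Thus, for $\chi\in C_c^\infty(I)$, the $L^2$ function $\int_I(\dot\chi u+\chi N(u))\,dt$ is annihilated by $1-\partial_x^2$, and is therefore zero. Hence $u\in C^1(I,L^2)$ and $u_t=N(u)$.

Since also $u(t)\in H^1$, the curve of even functions $w(t)=u(t,\cdot+\lambda(t))$ is differentiable in $L^2$, with
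$$w_t=\dot\lambda\,w_x+N(w).$$
The left side is even and the right side is odd, so both vanish. Thus $w(t)=U$ is independent of $t$, and $\dot\lambda(t)U'=-N(U)$ for all $t$. If $U'=0$, then $u=0$. Otherwise $\dot\lambda$ is constant, and $u(t,x)=U(x-\lambda(t))$ is a traveling wave. ∎

## 6. Two remarks on Theorem A

Neither remark is used in the proofs above.

**Remark 1 (the uniqueness hypothesis).** Section 3 compares $u$ only with its own reflections. It therefore suffices to know uniqueness in a class preserved by translations and space-time reflection, such as solutions continuous in time with values in a Sobolev space.

The statement in [1] does not name a time interval for uniqueness. If one takes $T=\infty$ and assumes uniqueness only among solutions that exist for all $t\ge0$, the reflected solution is not an admissible competitor. That reading is covered by the following condensed form of the argument in [1], for smooth solutions as there.

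The even function $w(t,x)=u(t,x+\lambda(t))$ satisfies
$$P(\partial_x)w_t=\dot\lambda\,P(\partial_x)w_x+F(w,\dots,\partial_x^nw).$$
By (2) the two sides have opposite parity, so both vanish. Hence $u(s,x-\dot\lambda(s)t)$ and $u(s+t,x)$ both solve (1) for all $t\ge 0$. They have the same initial data, so they coincide. This gives (5) on $(s,\infty)\times\mathbb R$, and one concludes as before, with $s$ small instead of large.

**Remark 2 (the axis needs no regularity).** The reflection argument gives more than methods that differentiate the symmetry relation. *Under the hypotheses of Theorem A, let $u$ be a solution on $\mathbb R\times\mathbb R$. Suppose that, for each $s$ in some uncountable set $S$, the function $u(s,\cdot)$ is even about some point $\lambda(s)$. Then $u$ is a traveling wave.*

Indeed, (4) holds on $\mathbb R^2$ for each $s\in S$. Composing two of these reflections shows that $2\big(s-s',\lambda(s)-\lambda(s')\big)$ is a period of $u$ for all $s,s'\in S$. The periods of $u$ form a closed subgroup of $\mathbb R^2$, and every such subgroup is the sum of a linear subspace $V$ and a discrete, hence countable, subgroup. The time components of the periods take uncountably many values, so $V$ contains a vector $(1,c)$. Therefore $u(t,x)=u(0,x-ct)$.
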